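# Fiducial theory and Bayesian inference in several dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindley proved that Fisher's fiducial distribution for a real parameter is a posterior only in a location model. It is shown that the opposite holds in every dimension $p\ge2$. Given a statistical model on $\mathbb R^p$ with continuous positive densities, every continuous positive family of densities for the parameter is exactly the fiducial distribution of a smooth simple fiducial model, subject only to a necessary condition at infinity. On compact manifolds, and on $\mathbb R^p$ under a tail condition, every smooth positive prior is moreover an invariant measure for some such model. This is a Birkhoff–von Neumann theorem for diffeomorphisms, and it gives a complete class theorem for fiducial rules without any group. Rigidity returns for the inversion method in standard use. For a random sample on the line, the generalized fiducial distribution is then a posterior only for the translation, affine and Möbius groups, and never with four or more parameters.

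*AMS subject classifications.* Primary 62A01; secondary 62C07, 62F15, 58D05.

*Key words.* Fiducial, Lindley's theorem, invariant prior, complete class, random diffeomorphism.

## 1. Introduction

Fisher (1930) proposed the fiducial distribution as a substitute for a posterior. Lindley (1958) determined when the two agree for a real observation and a real parameter: up to monotone transformations, the model must be a location model and the prior must be flat. For several parameters, agreement was established in group models with the right Haar prior [Fraser (1961), Hora and Buehler (1966)].

Taraldsen and Lindqvist (2013) derived the best equivariant rules in group and quasigroup models from the fiducial distribution. They proposed that the fiducial algorithm can replace the Bayesian one as a source of good frequentist procedures also when there is no group, but regarded the proposal as too broad for a proof. It does raise two precise questions. Which posteriors are fiducial distributions when the fiducial model may be chosen? Which arise from the fiducial model in standard use? Both are answered here for regular models.

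Let the observation be generated by $X=\zeta_U(\theta)$, where the Monte Carlo variable $U$ has a known law and each $\zeta_u:\Omega_\Theta\to\Omega_X$ is a bijection. The fiducial distribution is the law of $\Theta^x=\zeta_U^{-1}(x)$. If both spaces are intervals, the maps are increasing and the distribution function $F$ of $X$ is continuous, then

$$\mathrm P(\Theta^x\le\theta)=\mathrm P(x\le\zeta_U(\theta))=1-F(x\mid\theta).\tag{1}$$

The statistical model then leaves no choice, and this is the origin of Lindley's theorem.

Assume now, in any dimension, that all the maps $\zeta_u$ carry a prior $\pi$ to one and the same measure $m$. Let $\gamma\ge0$ be a loss and $\rho$ the risk of a rule $\delta$. Then

$$\begin{aligned}
\int\rho(\theta)\,\pi(d\theta)&=E\int\gamma\bigl(\theta,\delta(\zeta_U(\theta))\bigr)\,\pi(d\theta)&&\text{Fiducial model}\\
&=E\int\gamma\bigl(\zeta_U^{-1}(x),\delta(x)\bigr)\,m(dx)&&\text{Invariance of }\pi\\
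&=\int E\,\gamma\bigl(\Theta^x,\delta(x)\bigr)\,m(dx)&&\text{Definition of }\Theta^x.
\end{aligned}\tag{2}$$

The *fiducial rule*, which minimizes $E\gamma(\Theta^x,a)$ for each $x$, therefore minimizes the integrated risk. The same calculation applies to any nonnegative function of $(\theta,x)$, so the fiducial distribution is the posterior. This observation is due to Taraldsen and Lindqvist (2015).

The assumption behind (2) is modeled on Haar measure, and one might expect it to be very restrictive. Theorem 2 shows that for $p\ge2$ it can be met for every regular model and prior on a compact manifold, and on $\mathbb R^p$ under a tail condition. Theorem 1 drops the invariance and determines all continuous positive fiducial densities on $\mathbb R^p$. Theorem 3 treats models in which $u$ can be recovered from $x$ and $\theta$. It extends Lindley's theorem to any number of parameters and to samples without a sufficient reduction.

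The three theorems are derived in Sections 2–4. Section 5 contains examples, and earlier work is reviewed in Section 6.

## 2. Prescribed inference

A *pair* $k=(f,q)$ consists of probability densities $f(x\mid\theta)$ in $x$ and $q(\theta\mid x)$ in $\theta$. No relation between them is assumed.

**Definition 1** (Smooth simple fiducial model). A smooth simple fiducial model is given by a random quantity $U$, whose law does not depend on $\theta$, and a measurable map $(u,\theta)\mapsto\zeta_u(\theta)$ such that every $\zeta_u$ is a $C^\infty$ diffeomorphism of $\Omega_\Theta$ onto $\Omega_X$. The model *realizes* $(f,q)$ if $\zeta_U(\theta)$ has density $f(\cdot\mid\theta)$ for every $\theta$ and $\Theta^x$ has density $q(\cdot\mid x)$ for every $x$.

A mixture of fiducial models realizes the corresponding mixture of pairs. This turns a crude approximation into an exact solution.

**Lemma 1.** *Let $\mathcal C$ be a class of pairs. Assume that for each $k\in\mathcal C$ there is a realized pair $\tilde k$ with $(6k-\tilde k)/5\in\mathcal C$. Then each $k\in\mathcal C$ is realized by a countable mixture of the corresponding models.*

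*Proof.* Put $k^{(0)}=k$ and $k^{(j+1)}=(6k^{(j)}-\tilde k^{(j)})/5$. Then

$$k=\sum_{j<n}\tfrac16\left(\tfrac56\right)^j\tilde k^{(j)}+\left(\tfrac56\right)^nk^{(n)}.$$

Both components of the last term have mass $(5/6)^n$, for every $\theta$ and every $x$. Draw $N$ with $\mathrm P(N=j)=\frac16(\frac56)^j$ and use the model for $\tilde k^{(N)}$. ∎

For the rest of this section $\Omega_\Theta=\Omega_X=\mathbb R^p$ with $p\ge2$, possibly after a smooth change of variables. A homeomorphism of $\mathbb R^p$ and its inverse tend to infinity at infinity. By dominated convergence, a realized pair must therefore satisfy

$$\lim_{|\theta|\to\infty}\int_Kf(x\mid\theta)\,dx=0,\qquad\lim_{|x|\to\infty}\int_Kq(\theta\mid x)\,d\theta=0\tag{3}$$

for every compact $K$.

Let $\mathcal C$ be the class of jointly continuous, strictly positive pairs that satisfy (3), and let $k=(f,q)\in\mathcal C$. It suffices to find a realized continuous pair with

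$$\tilde f\le5f,\qquad\tilde q\le5q.\tag{4}$$

Indeed, $(6k-\tilde k)/5$ then lies between $k/5$ and $6k/5$, so it belongs to $\mathcal C$. The pair in (4) is obtained by truncation, smoothing and approximation.

*Truncation.* Radii $0=r_0<r_1<\cdots$ with $r_{n+1}-r_n\ge2\sqrt p$ define shells $D_n=\{r_n\le|z|<r_{n+1}\}$, with $D_{-1}$ empty. A point $z\in D_n$ is said to have *level* $\nu(z)=n$.

Choose the radii recursively so that, for $n\ge1$, the density $f(\cdot\mid\theta)$ gives mass at most $1/4$ to $\{|x|\ge r_{n+1}\}$ when $|\theta|\le r_n$, and mass at most $1/4$ to $\{|x|\le r_n\}$ when $|\theta|\ge r_{n+1}$. The first is possible by Dini's theorem and the second by (3). Impose the same requirements on $q$.

The event $|\nu(\theta)-\nu(x)|\le1$ then has probability at least $1/2$ under each of the densities. Conditioning on it gives densities $f_0\le2f$ and $q_0\le2q$.

*Smoothing.* Let $\mathcal B=\{(\theta,x):|\nu(\theta)-\nu(x)|\le10\}$. Choose a smooth function $\lambda$ with $0<\lambda<1$ and $|\nabla\lambda|<1/2$ such that

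$$f(b\mid a)\le2f(x\mid\theta),\qquad q(a\mid b)\le2q(\theta\mid x)\tag{5}$$

whenever $(\theta,x)\in\mathcal B$, $|a-\theta|\le\lambda(\theta)$ and $|b-x|\le\lambda(x)$. By continuity and positivity, (5) only requires $\lambda$ to stay below a positive constant on each shell. A locally finite sum of small bump functions will do.

Let $V$ have a smooth symmetric density $\varphi$ with compact support in the open unit ball. For $|v|<1$ the map $S_v(z)=z+\lambda(z)v$ is a diffeomorphism, since it differs from the identity by a contraction. It changes levels by at most one. The density of $S_V(z)$ at $z'$, and the density of $S_V^{-1}(z')$ at $z$, are respectively

$$s(z,z')=\lambda(z)^{-p}\varphi(v),\qquad t(z,z')=s(z,z')\bigl(1+v\cdot\nabla\lambda(z)\bigr),$$

where $v=(z'-z)/\lambda(z)$. Both are smooth and nonnegative. The symmetry of $\varphi$ gives also $\int t(z,z')\,dz'=1$.

Let $\psi$ be a fixed diffeomorphism and $V'$ an independent copy of $V$. The model $S_{V'}^{-1}\circ\psi\circ S_V$ realizes the continuous pair

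$$\tilde f(x\mid\theta)=\int s(\theta,a)\,t(x,\psi(a))\,da,\qquad\tilde q(\theta\mid x)=\int s(x,b)\,t(\theta,\psi^{-1}(b))\,db.\tag{6}$$

*Approximation.* It remains to choose $\psi$ so that it imitates $f_0$ while its inverse imitates $q_0$. Let $\Gamma_n(\psi)$ be the image of Lebesgue measure on $D_n$ under $a\mapsto(a,\psi(a))$. Let $\Gamma_n(f_0)$ be the measure $1_{D_n}(a)f_0(b\mid a)\,da\,db$, and define $\Gamma_n(q_0)$ in the same way. Put $d(\mu,\mu')=\sup_h|\int h\,d(\mu-\mu')|$, where $|h|\le1$ and $h$ has Lipschitz constant at most one.

**Lemma 2.** *For any numbers $\varepsilon_n>0$ there is a diffeomorphism $\psi$ that changes levels by at most six and satisfies, for all $n$,*

$$d\bigl(\Gamma_n(\psi),\Gamma_n(f_0)\bigr)<\varepsilon_n,\qquad d\bigl(\Gamma_n(\psi^{-1}),\Gamma_n(q_0)\bigr)<\varepsilon_n.$$

*Proof.* Let $E_n$ be the interior of $D_{n-1}\cup D_n\cup D_{n+1}$. Put $\eta_n=\varepsilon_n/(10+10|D_n|)$, where $|\cdot|$ denotes volume.

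Choose finitely many disjoint closed balls $A_i$ in the interior of $D_n$, with centers $a_i$, and points $a_i^*\in E_n$. They are to satisfy two requirements: the balls leave volume less than $\eta_n$ uncovered, and the measure with masses $|A_i|$ at $(a_i,a_i^*)$ is within $\eta_n$ of $\Gamma_n(f_0)$. To achieve this, split $D_n$ and $E_n$ into small pieces with null boundaries. Nearly fill each piece of $D_n$ with much smaller balls, and allot these to the pieces of $E_n$ in nearly the proportions prescribed by $f_0$.

Choose balls $B_j$, centers $b_j$ and points $b_j^*$ for $q_0$ in the same way. Do this for all $n$, taking all balls in $E_n$ to have diameter less than $\eta_n$. Each shell contains only finitely many of the marked points $a_i,a_i^*,b_j,b_j^*$, so a small perturbation makes them all distinct.

The set $E_n$ is connected because $p\ge2$. On a connected manifold of dimension at least two, compactly supported diffeomorphisms act transitively on ordered tuples of distinct points [Michor and Vizman (1994)]. Hence there is a diffeomorphism, compactly supported in $E_n$, that exchanges each center in $D_n$ with its starred point and fixes all other marked points.

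The sets $E_n$ with a given value of $n$ modulo three are disjoint, so these maps combine into three diffeomorphisms of $\mathbb R^p$. Their composition $\chi$ changes levels by at most six and satisfies

$$\chi(a_i)=a_i^*,\qquad\chi^{-1}(b_j)=b_j^*.$$

Let $\alpha$ be a diffeomorphism that is the identity outside the balls $A_i$ and compresses most of each ball radially toward its center. By continuity of $\chi$, the compression can be made so strong that, for $a\in A_i\subset D_n$, the point $\chi(\alpha(a))$ lies in $E_n$ and within $\eta_n$ of $a_i^*$, apart from a set of total volume less than $\eta_n$. Choose $\beta$ correspondingly for the balls $B_j$ and $\chi^{-1}$. Both $\alpha$ and $\beta$ preserve levels.

Put $\psi=\beta^{-1}\chi\alpha$. The map $\beta^{-1}$ moves points of $E_n$ by less than $\eta_n$. Thus $(a,\psi(a))$ is within $3\eta_n$ of $(a_i,a_i^*)$ for the nonexceptional $a\in A_i$, and

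$$d\bigl(\Gamma_n(\psi),\Gamma_n(f_0)\bigr)\le4\eta_n+3\eta_n|D_n|<\varepsilon_n.$$

The same argument applies to $\psi^{-1}=\alpha^{-1}\chi^{-1}\beta$. ∎

With this $\psi$ the pair (6) vanishes outside $\mathcal B$. For $(\theta,x)\in\mathcal B$, inequality (5) gives

$$\iint s(\theta,a)\,t(x,b)\,f_0(b\mid a)\,da\,db\le4f(x\mid\theta).\tag{7}$$

Let $\theta\in D_n$. The functions $(a,b)\mapsto s(\theta,a)t(x,b)$ vanish unless $|\nu(a)-n|\le1$. Their suprema and Lipschitz constants are bounded by a constant $C_n$ that does not depend on $\psi$. Therefore

$$\tilde f(x\mid\theta)\le4f(x\mid\theta)+C_n\sum_{|j-n|\le1}\varepsilon_j.\tag{8}$$

The density $f$ has a positive lower bound on this bounded part of $\mathcal B$, and each $\varepsilon_j$ occurs for at most three values of $n$. Sufficiently small $\varepsilon_j$ thus give $\tilde f\le5f$, and by symmetry $\tilde q\le5q$. This proves (4), and Lemma 1 gives the first theorem.

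**Theorem 1.** *Let $p\ge2$, and let $f(x\mid\theta)$ and $q(\theta\mid x)$ be jointly continuous, strictly positive probability densities on $\mathbb R^p$. The statistical model $f$ has a smooth simple fiducial model with fiducial density $q$ if and only if (3) holds.*

The Monte Carlo variable is $(N,V,V')$, so it has finite dimension. The fiducial relation can even be taken real analytic. By Whitney (1934), analytic maps are dense in the strong $C^1$ topology, in which the diffeomorphisms form an open set. Sufficiently close approximations of $\lambda$ and $\psi$ preserve the estimates, with levels changed by at most seven in Lemma 2.

If $q$ is a posterior, then using it as a prior for further data gives the posterior from all the data. Lindley's requirement that the result should not depend on the order of the observations is then met at every sample size. In the same way, data of dimension greater than $p$ can be treated by applying Theorem 1 to a $p$-dimensional statistic that satisfies its assumptions, and updating with the conditional likelihood.

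## 3. Optimal inference

Theorem 1 produces bad inference as readily as good inference. The following property selects models to which the calculation (2) applies.

**Definition 2** (Invariant prior). A $\sigma$-finite prior $\pi$ is *invariant* for a simple fiducial model if its image under $\zeta_u$ does not depend on $u$.

Under a proper invariant prior, $X$ is independent of $U$. The step in the fiducial argument where $U$ keeps its law after $x$ has been observed is then ordinary conditioning.

Let the joint density $w(\theta,x)=\pi(\theta)f(x\mid\theta)$ be continuous and strictly positive. Assume that its marginal densities $\pi$ and $m$ are finite and smooth. The prior may be improper. Two cases are considered, both with $p\ge2$.

In the *compact case*, $\Omega_\Theta$ and $\Omega_X$ are diffeomorphic compact connected manifolds without boundary, of dimension $p$. In the *Euclidean case* both are $\mathbb R^p$, and there is a $\tau>0$ such that, for every $R>0$,

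$$\inf_{|x-\theta|\le R}e^{|\theta|^\tau}w(\theta,x)>0,\qquad\lim_{|z|\to\infty}e^{2|z|^\tau}\sup_{|y|\le R}\{w(z,y)+w(y,z)\}=0.\tag{9}$$

These assumptions are preserved when $w$ is replaced by a continuous density between $w/5$ and $6w/5$ with the same marginals. By Lemma 1, it suffices to find a model in which every map carries $\pi$ to $m$ and whose joint density $\tilde w$ is continuous and at most $5w$. The three steps of Section 2 will now be carried out with the marginals kept fixed.

*Truncation.* A density $w_0\le2w$ with marginals $\pi$ and $m$ is needed. Its support must be *proper*, which means that it meets $K\times\Omega_X$ and $\Omega_\Theta\times K$ in compact sets whenever $K$ is compact. In the compact case take $w_0=w$.

In the Euclidean case, let $A(\theta)$ and $B(x)$ be the marginal densities of the part of $w$ where $|\nu(\theta)-\nu(x)|\ge2$. Given $\eta>0$, choose the radii recursively so that

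$$A(z)\le\eta e^{-2|z|^\tau},\qquad B(z)\le\eta e^{-2|z|^\tau}.$$

Here Dini's theorem controls the contribution from higher levels, and the second part of (9) controls the contribution from lower levels. The functions $A$ and $B$ have the same finite integral.

The discarded marginals will be restored near the diagonal. Let $C_i$ be the unit cube centered at $i\in\mathbb Z^p$, and let $A_i$ and $B_i$ be the integrals of $A$ and $B$ over $C_i$. Give each $i\ne0$ a parent $i^-$ by moving one nonzero coordinate one step toward zero. Let $t_i$ be the sum of $A_j-B_j$ over $i$ and all its descendants, so that $t_0=0$. Define

$$e(\theta,x)=\begin{cases}A(\theta)+B(x)-B_i-t_i&\text{on }C_i\times C_i,\\ t_i&\text{on }C_i\times C_{i^-},\ i\ne0,\\ 0&\text{elsewhere.}\end{cases}$$

Integration over $x$ gives $A(\theta)$. Integration over $\theta$ gives $B(x)$, because $t_i=A_i-B_i+\sum_{j^-=i}t_j$.

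Every descendant $j$ of $i$ has $|j|\ge|i|$. Hence $|e(\theta,x)|\le C\eta e^{-|\theta|^\tau}$, with $C$ depending only on $p$ and $\tau$. For small $\eta$, the first part of (9) gives $|e|\le w$. Moreover, $e$ vanishes where the levels differ by more than one. The required density is therefore

$$w_0=w\,1\{|\nu(\theta)-\nu(x)|\le1\}+e.$$

*Smoothing.* Two smooth positive densities with the same total mass are related by a diffeomorphism. This holds on a compact connected manifold by Moser (1965). It holds on $\mathbb R^p$, which has one end, by Greene and Shiohama (1979), also when the mass is infinite.

Identify $(\Omega_X,m)$ with $(\Omega_\Theta,\pi)$ in this way. Let $k$ and $k_0$ now denote the densities of $w$ and $w_0$ relative to $\pi\times\pi$. The support of $k_0$ is still proper, so new shells can be chosen such that $k_0$ vanishes where the levels differ by more than one. In the compact case the whole space is a single shell. Define $\mathcal B$ as before.

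In a chart, the vector fields $\pi^{-1}(\partial_jH\,\partial_i-\partial_iH\,\partial_j)$ preserve $\pi$ for every smooth compactly supported $H$. Since $p\ge2$, there is a locally finite family $Y_1,Y_2,\ldots$ of such fields that spans every tangent space. Let $S_v$ be the flow of $\sum v_iY_i$ at time one. Let the $V_i$ be independent, with smooth densities supported in $[-\lambda_i,\lambda_i]$.

For small $\lambda_i$ the flow exists, preserves $\pi$, changes levels by at most one, and moves the points of each shell as little as desired. On a bounded set it depends on only finitely many $v_i$. The map $v\mapsto S_v(z)$ is a submersion at $v=0$, and hence on the support of $V$ if the $\lambda_i$ are small. Each $\lambda_i$ is subject to only finitely many of these conditions.

It follows that $S_V(z)$ has a jointly smooth density $s(z,z')$ relative to $\pi$. It integrates to one in each variable. The $\lambda_i$ can be chosen so that $k(a,b)\le2k(\theta,x)$ whenever $(\theta,x)\in\mathcal B$ and $s(\theta,a)s(b,x)>0$. Then

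$$\iint s(\theta,a)\,k_0(a,b)\,s(b,x)\,\pi(da)\,\pi(db)\le4k(\theta,x)\qquad\text{on }\mathcal B.\tag{10}$$

*Approximation.* Define $\Gamma_n$ with $\pi$ in place of Lebesgue measure. The following known result will be used [Brenier and Gangbo (2003)]. In dimension at least two, every invertible measure preserving map of a cube is a limit in measure of measure preserving diffeomorphisms that equal the identity near the boundary.

The result extends to a ball, an annulus or a compact connected manifold with the measure $\pi$. Each of these contains an open set of full measure that is diffeomorphic to $\mathbb R^p$: remove a ray from the annulus, or the cut locus of a point from the manifold. A large cube in this set carries all but a small mass, and successive conditional distribution functions make $\pi$ uniform on the cube. The first return map to the cube, extended by the identity, differs from the given map on a set of small measure. The result for the cube applies to it.

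**Lemma 3.** *For any $\varepsilon_n>0$ there is a $\pi$-preserving diffeomorphism $\psi$ that changes levels by at most two and satisfies $d(\Gamma_n(\psi),\Gamma_n(k_0))<\varepsilon_n$ for all $n$.*

*Proof.* Split each shell into finitely many Borel cells. Nonatomic standard measure spaces of equal finite mass are isomorphic. Hence there is an invertible $\pi$-preserving measurable map $T$ that carries the same mass between any two cells as $k_0$ does. Null sets are ignored throughout. For sufficiently small cells, $d(\Gamma_n(T),\Gamma_n(k_0))<\varepsilon_n/2$ for all $n$.

The map $T$ changes levels by at most one. Since $\{\nu\le n\}$ has finite measure, the sets

$$D_n\cap T^{-1}D_{n+1}\qquad\text{and}\qquad D_{n+1}\cap T^{-1}D_n$$

have equal measure. Let $\sigma_0$ be a measure preserving involution that exchanges these two sets for every even $n$ and fixes all other points. Let $\sigma_1$ do the same for odd $n$. Then $T_0=T\sigma_0\sigma_1$ preserves every shell, and $T=T_0\sigma_1\sigma_0$.

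Each of the three factors preserves the members of a partition into single or double shells. Approximate it on each member by a $\pi$-preserving diffeomorphism with compact support in the interior, and let $\psi$ be the composition of the three resulting diffeomorphisms. Composition of measure preserving maps is continuous for convergence in measure, by Lusin's theorem. Each shell involves finitely many of the approximations, and each approximation affects finitely many shells. They can therefore be chosen so that $d(\Gamma_n(\psi),\Gamma_n(T))<\varepsilon_n/2$ for all $n$. ∎

All the maps of the model $S_{V'}\circ\psi\circ S_V$ preserve $\pi$. Its joint density is the continuous function

$$\tilde k(\theta,x)=\int s(\theta,a)\,s(\psi(a),x)\,\pi(da),$$

which vanishes outside $\mathcal B$. The argument for (8), with (10) in place of (7), gives $\tilde k\le5k$ for small $\varepsilon_n$. By (2), the fiducial density relative to $\pi$ is $\tilde k(\cdot,x)$ for almost every $x$, and by continuity for every $x$. Lemma 1 now gives the main result.

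**Theorem 2.** *In the compact case and in the Euclidean case, the statistical model $f$ has a smooth simple fiducial model for which the given prior $\pi$ is invariant. Its fiducial distribution equals the posterior for every observation.*

In the compact case the theorem says that every continuous positive doubly stochastic kernel is an average of measure preserving diffeomorphisms. This fails on the circle, where such maps are rotations or reflections.

The proposal of Taraldsen and Lindqvist can now be given a precise form. Consider the compact case with $f$ smooth. Let the actions form a compact convex subset of a Euclidean space, and let the loss be continuous and strictly convex in the action.

The fiducial rule from Theorem 2 is the essentially unique Bayes rule for $\pi$, so it is admissible. Conversely, the parameter space is compact and the risk functions are continuous, so every admissible rule is Bayes for some prior $\pi^*$ [Wald (1950)]. Let smooth positive priors $\pi_j$ converge weakly to $\pi^*$. Then $\int\gamma(\theta,a)f(x\mid\theta)\,\pi_j(d\theta)$ converges uniformly in $(x,a)$, and the unique minimizers converge uniformly in $x$.

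**Corollary 1.** *In this setting, the fiducial rules from smooth simple models with a smooth positive invariant prior are admissible. Every admissible rule agrees almost everywhere with a uniform limit of such rules.*

## 4. Repeated sampling

The usual fiducial model for a real observation is the inversion method $X=F^{-1}(U\mid\theta)$. It belongs to the following class. The parameter space is now a connected manifold of any dimension $p\ge1$, and $\Omega_X$ is a manifold of any positive dimension.

**Definition 3** (Invertible model). An invertible fiducial model has the form $X=g_\theta(U)$. Here $U$ has a continuous positive density on $\Omega_X$, the $g_\theta$ are diffeomorphisms of $\Omega_X$, and $(u,\theta)\mapsto g_\theta(u)$ is smooth. The vector fields

$$v_j(x,\theta)=\frac{\partial g_\theta}{\partial\theta_j}\bigl(g_\theta^{-1}(x)\bigr),\qquad j=1,\ldots,p,$$

are assumed to be linearly independent as fields on $\Omega_X$, for every $\theta$.

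Relabel $U$ so that $g_{\theta_0}$ is the identity for some $\theta_0$. The model is called a *group model* if $\theta\mapsto g_\theta$ is a local diffeomorphism into a connected Lie group $G$ of diffeomorphisms of $\Omega_X$. The parameter may thus be restricted to an open part of $G$.

For a sample $x=(x_1,\ldots,x_n)$ with $n\ge p$, the generalized fiducial density of Hannig, Iyer, Lai and Lee (2016) is proportional to

$$J(x,\theta)\prod_{i=1}^nf(x_i\mid\theta),\qquad J(x,\theta)^2=\det\Bigl[\sum_{i=1}^n\bigl\langle v_j(x_i,\theta),v_k(x_i,\theta)\bigr\rangle\Bigr]_{j,k}.\tag{11}$$

The inner product is a Riemannian metric on $\Omega_X$, usually the Euclidean metric of the recorded data. For the inversion method $v_j=-(\partial F/\partial\theta_j)/f$, and $J$ is the Euclidean norm of the vector of $p\times p$ minors of $[v_j(x_i,\theta)]$. Hannig (2009) uses the sum of their absolute values instead.

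The distribution (11) is a posterior if $J(x,\theta)\,d\theta$ is a multiple of a fixed measure for almost every $x$. By continuity this is equivalent to

$$J(x,\theta)J(x',\theta')=J(x,\theta')J(x',\theta)\qquad\text{for all }x,x',\theta,\theta'.\tag{12}$$

In a group model $v_j(\cdot,\theta)=\sum_kM_{kj}(\theta)\xi_k$, where the $\xi_k$ form a basis for the Lie algebra and $M$ is the matrix of the right invariant Maurer–Cartan form. Then $J$ is a function of $x$ times $|\det M(\theta)|$, which is the right Haar density. This is the classical direction.

For the converse, let $z=((x_1,\omega_1),\ldots,(x_p,\omega_p))$, where $\omega_i$ is a cotangent vector at $x_i$, and put

$$\Delta(z,\theta)=\det\bigl[\omega_i(v_j(x_i,\theta))\bigr]_{i,j}.$$

In each of the following two situations, $|\Delta|$ inherits the identity (12).

Suppose first that $\Omega_X$ is an interval and that (12) holds for one metric and either version of $J$. At the sample $(x_1,\ldots,x_p,x_p,\ldots,x_p)$, all nonzero minors coincide. Hence $J$ equals $|\det[v_j(x_i,\theta)]|$ times a positive factor that is free of $\theta$, and the identity for $|\Delta|$ follows.

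Suppose next that $\Omega_X$ is arbitrary and that (12) holds for every metric. The inner products at $2n$ distinct points can be prescribed freely. Let them tend to $\omega_i\otimes\omega_i$ at the first $p$ points of each sample, and to zero at the others. Then $J$ tends to $|\Delta|$, and continuity removes the restriction to distinct points.

Linear independence implies that $\Delta(\cdot,\theta)$ is not identically zero for any $\theta$. The identity therefore gives $|\Delta(z,\theta)|=c(\theta)|\Delta(z,\theta_0)|$ with $c>0$. For fixed $z$, the function $\Delta(z,\cdot)$ thus vanishes everywhere or nowhere on the connected parameter space, so

$$\Delta(z,\theta)=c(\theta)\,\Delta(z,\theta_0).\tag{13}$$

Let $\mathfrak g_\theta$ be the span of the fields $v_j(\cdot,\theta)$. Fixing $p-1$ of the entries of $z$ turns $\Delta(z,\theta)$ into a member of $\mathfrak g_\theta$, paired with the remaining cotangent vector. By Cramer's rule these members span $\mathfrak g_\theta$. Equation (13) shows that $\mathfrak g_\theta=\mathfrak g$ does not depend on $\theta$.

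Equality of the mixed second derivatives of $g_\theta$ gives

$$[v_j,v_k]=\frac{\partial v_j}{\partial\theta_k}-\frac{\partial v_k}{\partial\theta_j}.$$

The right side belongs to the fixed finite-dimensional space $\mathfrak g$. Hence $\mathfrak g$ is a Lie algebra.

Each $\xi\in\mathfrak g$ defines a smooth vector field $\hat\xi$ on $\Omega_\Theta$ by $\xi=\sum_j\hat\xi_j(\theta)v_j(\cdot,\theta)$. Along an integral curve $\theta(t)$ of $\hat\xi$, the maps $g_{\theta(t)}g_{\theta(0)}^{-1}$ form the flow of $\xi$. That flow exists on all of $\Omega_X$ for small $t$, so $\xi$ is complete.

By Palais (1957), a finite-dimensional Lie algebra of complete vector fields generates a connected Lie group $G$ of diffeomorphisms, of the same dimension. For small $\xi$ one has $g_{\theta(1)}=\exp(\xi)g_{\theta(0)}$, and $\xi\mapsto\theta(1)$ is a local diffeomorphism. The coset $Gg_\theta$ is therefore locally constant, and hence equal to $G$. The same formula shows that $\theta\mapsto g_\theta$ is a local diffeomorphism into $G$, so the model is a group model.

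On an interval, a common fixed point $x$ of $G$ would make $F(x\mid\theta)$ constant in $\theta$. If there is no such point, then $G$ is transitive. By Lie's classification [see Ghys (2001)], a connected Lie group acting smoothly, effectively and transitively on a line is conjugate to one of three groups. These are the translations, the increasing affine maps, and the Möbius group lifted to the universal cover of the projective line.

Failure of (12) has a consequence for the risk. Assume that $J>0$ almost everywhere. The set where (12) fails is open, so there are $x,x',\theta_1,\theta_2$ with all four values of $J$ positive and $r(x)>r(x')$, where $r=J(\cdot,\theta_2)/J(\cdot,\theta_1)$. Let $A_1,A_2,B,B'$ be coordinate balls of radius $\eta$ about $\theta_1,\theta_2,x,x'$. For $0\le a\le1$, let the loss be $a^2$ on $A_1$, $(1-a)^2$ on $A_2$, and zero elsewhere.

Write $f$ for the density of the whole sample. As $\eta\to0$, the fiducial rule $\delta$ converges uniformly near $x$ and $x'$ to the continuous function $\delta_0\in(0,1)$ determined by

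$$\delta_0\,f(\cdot\mid\theta_1)=r\,b,\qquad b=(1-\delta_0)\,f(\cdot\mid\theta_2).$$

Since $r(x)>r(x')$, there is a $\kappa$ for which both numbers

$$\kappa\,r(x')b(x')-r(x)b(x),\qquad b(x)-\kappa\,b(x')$$

are negative. Consider the rule $\delta-\varepsilon1_B+\varepsilon\kappa1_{B'}$. The derivative of its risk at $\varepsilon=0$, divided by $2|B|$, converges to the first number uniformly on $A_1$ and to the second uniformly on $A_2$. The risk is quadratic in $\varepsilon$ with bounded coefficients. For small $\eta$ and then small $\varepsilon$, this rule has strictly smaller risk than $\delta$ on $A_1\cup A_2$ and the same risk elsewhere.

These conclusions are collected in the last theorem.

**Theorem 3.** *Consider an invertible fiducial model and any fixed sample size $n\ge p$.*

*(a) The generalized fiducial distribution is a posterior for every metric on $\Omega_X$ if and only if the model is a group model. The prior is then right Haar measure.*

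*(b) If $\Omega_X$ is an interval, the equivalence holds for any single metric and either version of $J$. Assume in addition that $F(x\mid\theta)$ depends on $\theta$ for every $x$. A posterior is then obtained precisely when, after a monotone transformation of the observations, the model is a group model for the translation group $(p=1)$, the affine group $(p=2)$ or the lifted Möbius group $(p=3)$.*

*(c) If the generalized fiducial distribution is not a posterior and $J>0$ almost everywhere, then the fiducial rule is inadmissible for some bounded loss.*

The case $n=p=1$ of part (b) is Lindley's theorem.

## 5. Examples

The examples show how the conditions are checked and what they exclude.

### 5.1. The normal mean

Let $X\sim N(\theta,I_p)$. For $p=1$, equation (1) allows only the flat prior.

For $p\ge2$, take any continuous positive prior with a finite marginal density. Compare the posterior mass of $\{|\theta|\le R\}$ with that of the unit ball about $(R+2)x/|x|$. The ratio is $O(e^{-|x|})$, so (3) holds, and every such posterior is a fiducial distribution.

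If the prior is smooth and $|\log\pi(\theta)|\le C(1+|\theta|^\sigma)$ with $0<\sigma<2$, then (9) holds for $\sigma<\tau<2$. The prior can then be made invariant. An example for $p\ge3$ is the superharmonic prior

$$\pi(\theta)=(1+|\theta|^2)^{1-p/2}.$$

Its posterior mean is minimax [Stein (1981)] and admissible [Brown (1971)]. The normal model thus has a fiducial model, with an invariant prior, whose fiducial mean is admissible and dominates $X$. The inadmissibility pointed out by Taraldsen and Lindqvist (2013) in this example is a property of the additive fiducial relation.

### 5.2. Gamma distribution

Consider a sample of size $n\ge2$ with shape $\alpha$ and scale $\beta$. A sufficient statistic is $(\bar Y,T)\in(0,\infty)\times(0,1)$, where $T$ is the ratio of the geometric mean to the arithmetic mean. Its density is continuous and positive. The first part of (3) holds, because $T\to0$ as $\alpha\to0$, $T\to1$ as $\alpha\to\infty$, and $\beta$ is a scale for $\bar Y$.

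Take a prior $\pi(\alpha)/\beta$ with $\pi$ continuous and positive, and assume that the posterior is always proper. The posterior density of $\alpha$ is proportional to

$$\pi(\alpha)\,c(\alpha)\,t^{n\alpha},\qquad c(\alpha)=\frac{\Gamma(n\alpha)}{n^{n\alpha}\Gamma(\alpha)^n},$$

and $c(\alpha)$ is of order $\alpha^{(n-1)/2}$ at infinity. The posterior escapes every compact set as $t\to0$. It also escapes when $t$ stays in a compact subset of $(0,1)$ and $\bar y$ tends to $0$ or $\infty$. As $t\to1$ it escapes exactly when

$$\int_1^\infty\pi(\alpha)\,\alpha^{(n-1)/2}\,d\alpha=\infty.$$

By Theorem 1, this is necessary and sufficient for the posterior to come from a smooth simple fiducial model. It holds for the Jeffreys prior, where $\pi(\alpha)$ is of order $\alpha^{-1/2}$. It fails for priors with an exponential tail.

The inversion method behaves differently. In the coordinate $z=\log y$, and at $\beta=1$, its two vector fields are $\partial_z$ and $v(z)\partial_z$, where $v=-(\partial F/\partial\alpha)/(yf)$. This function is positive, and $v(z)\sim-z/\alpha$ as $z\to-\infty$.

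Closure under brackets would give $v'=c_0+c_1v$. No solution of this equation is both positive everywhere and asymptotically linear with a nonzero slope. By Theorem 3, the generalized fiducial distribution is not a posterior for any $n\ge2$. Since $v$ is analytic and nonconstant, $J>0$ almost everywhere, and part (c) applies as well.

### 5.3. Directional data

The sphere $S^2$ has no continuous quasigroup structure, since every homeomorphism isotopic to the identity has a fixed point. Theorem 2 nevertheless applies to the von Mises–Fisher model with known positive concentration and any smooth positive prior. Corollary 1 applies to the estimation of the mean vector under squared error loss.

### 5.4. The octonions

Let $X=\theta U$ on the unit octonions, as in Taraldsen and Lindqvist (2013). Right multiplication by a unit octonion is an isometry. For the round metric, $J$ in (11) is therefore constant, and the generalized fiducial distribution is the posterior from the uniform prior.

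This is not a group model. At $\theta=1$ the vector fields are the left multiplications $L_a$ by imaginary octonions. For orthonormal $a$ and $b$ one has $L_aL_b-L_bL_a=2L_aL_b$. Closure under brackets would thus force $a(bx)=(ab)x$ for all $x$, which is false. A single metric is hence not enough in Theorem 3(a).

## 6. Discussion

Definition 1 is a smooth version of the simple fiducial model of Taraldsen and Lindqvist (2013), and of the simple functional model of Dawid and Stone (1982). That multivariate fiducial distributions need not be unique has been known since the examples of Mauldon (1955) and Tukey (1957); see also Brillinger (1962). The choice of the data generating equation remains a basic issue in generalized fiducial inference [Hannig, Iyer, Lai and Lee (2016)].

Theorem 1 determines the full extent of this nonuniqueness for positive continuous densities. Validity results, such as the recent proof by Taraldsen (2026) that the Behrens–Fisher interval is conservative, must accordingly depend on the particular fiducial relation.

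Earlier multiparameter results on equality with a posterior give sufficient conditions or treat special families [Fraser (1961), Taraldsen and Lindqvist (2015), Veronese and Melilli (2018)]. Theorem 2 shows that the sufficient condition in (2) can be arranged for general priors. Theorem 3 supplies the necessity of group structure for the standard construction. The argument that turns a fixed space of vector fields into a group goes back to Lie.

Theorem 2 also has antecedents outside fiducial theory. Sudakov (1979) decomposed absolutely continuous doubly stochastic measures into measurable bijections, modulo null sets. The dimension plays no role in that setting. Quas (1991) and Jost, Kell and Rodrigues (2015) represent a Markov kernel by random smooth maps, without prescribing the law of the inverse or an invariant measure. The approximation of couplings by diffeomorphisms behind Lemma 3 is due to Brenier and Gangbo (2003) and their predecessors. What is added here is an exact representation by diffeomorphisms, valid at every point and in both directions.

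The results have limits. Theorems 1 and 2 are existence theorems, and the maps constructed oscillate too much to be recommended for simulation. Condition (9) is sufficient, but it is not claimed to be necessary.

It is also essential that $U$ is not required to be a pivot. Suppose that $\zeta$ is a smooth quasigroup on $\mathbb R^p$, so that it is a diffeomorphism in each argument, and that $U$ has a continuous positive density. The change of variables formula gives $|\det D\zeta_u|=q/f$ along the graph of $\zeta_u$. If $q$ is a posterior, then every $\zeta_u$ carries $\pi$ to $m$. Since $\zeta_u(\theta)\to\infty$ as $u\to\infty$, the prior cannot be proper. Which improper priors can be obtained from smooth quasigroups is left open.

Within these limits, the question of whether the fiducial algorithm can replace the Bayesian one has a definite answer. With two or more parameters it can, provided the fiducial model is allowed to vary as a prior does. With the inversion method it reproduces Bayesian inference only in group models.
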